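\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem*{rmk*}{Remark}

\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\Mpst}{\mathrm{Mot}_{\mathrm{pst}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Upst}{\mathcal{U}_{\mathrm{pst}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
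\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}

\title{Prestable motives are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the $\infty$-category of prestable motives of Levy--Liang--Sosnilo is not rigid. Thus Efimov's rigidity theorem for localizing motives has no counterpart for connective rings.
\end{abstract}

\section*{Introduction}

Efimov proved in \cite{rigidity} that the category $\Mot$ of localizing motives of Blumberg, Gepner and Tabuada \cite{BGT} is rigid. In particular every motive $Y$ is \emph{nuclear}: it is a filtered colimit of motives $X_i$ for which the maps $X_i\to Y$ are trace class. This serves as a substitute for generation by dualizable objects, which fails by a theorem of Ramzi \cite{notcg}.

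Many results in algebraic $K$-theory are specific to connective rings, and $\Mot$ does not remember connectivity. Levy, Liang and Sosnilo \cite{LLS} have recently built the corresponding theory for additive categories, a universal finitary localizing invariant $\Upst$ with values in a stable category $\Mpst$ of \emph{prestable motives}. Its unit again corepresents $K$-theory, and there is a comparison functor $\Mpst\to\Mot$. By work of Levy--Sosnilo on trace methods \cite[Theorem 7.11]{LS}, and of Efimov \cite[Theorem 7.1]{rigidity}, this functor is not essentially surjective. The open questions that close \cite[Section 7]{LLS} raise the problem of whether the rigidity theorem carries over to $\Mpst$. We show that it does not, and that the affine line is already a counterexample.

\begin{thm*}
The category $\Mpst$ is not rigid. More precisely, if $A$ is a finitely generated commutative ring and $\Upst(A)$ is nuclear, then $A\otimes\Q$ is a finite product of fields. Both statements also hold for the localizing subcategory of $\Mot$ generated by connective ring spectra.

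Moreover, the right adjoint of $\Mpst\to\Mot$ does not preserve colimits.
\end{thm*}

\begin{rmk*}
Relative to $\Q$ the condition on $A$ is also sufficient, see Corollary~\ref{cor:class}. We do not decide whether $\Mpst$ has the weaker property of being dualizable. Our argument is rational, and gives no information about the motives of $\mathbb F_p$-algebras.
\end{rmk*}

As in \cite{notcg}, the obstruction is read off from Hochschild homology with its circle action. To produce it we play Goodwillie's theorem \cite{goodwillie}, which makes the relative $K$-groups of $\Q[s]/s^n$ large and divisible, against the equality $G_0(\Q[s]/s^n)=\Z$.

\section*{Conventions}

Categories are $\infty$-categories, and algebras are $\mathbb E_1$-algebras. Commutative rings are discrete. For dualizable and rigid categories we refer to \cite{efimov,locrig}.

We write $\U$ for the universal finitary localizing invariant of $\Q$-linear categories and $\Mot_\Q$ for its target \cite{BGT,HSS}. The functor $\U$ is symmetric monoidal, the unit $\one\in\Mot_\Q$ is compact, and the mapping spectrum $K(M)=\mathrm{map}(\one,M)$ extends nonconnective $K$-theory. Hochschild homology is a symmetric monoidal colimit-preserving functor $\HH\colon\Mot_\Q\to\Mod_\Q^{BS^1}$. Applied to maps out of $\one$, it gives the usual Chern character $K\to\HC^-=\HH^{hS^1}$. We call the composite $\tr\colon K\to\HC^-\to\HH$ the trace. It is natural for all maps of motives.

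Connes' operator is denoted by $B$. For $X\in\Mod_\Q^{BS^1}$ it is induced by the composite $\Sigma X\to\Sigma X_{hS^1}\to X^{hS^1}\to X$, where the middle map is the norm. In particular every class of the form $Bx$ lifts to $\pi_*X^{hS^1}$.

\section{Preliminaries}

\begin{defn}\label{defn:nuc}
Let $\C$ be a presentably symmetric monoidal stable category. A map $f\colon X\to Y$ is \emph{trace class in $\C$} if there are an object $X'\in\C$ and maps $\ev\colon X\otimes X'\to\one$ and $\tau\colon\one\to X'\otimes Y$ such that $f$ is homotopic to
\[
X\xrightarrow{\id\otimes\tau}X\otimes X'\otimes Y\xrightarrow{\ev\otimes\id}Y.
\]
We call $Y$ \emph{nuclear in $\C$} if it is a filtered colimit $\colim_iX_i$ in which each map $X_i\to Y$ is trace class in $\C$.
\end{defn}

Symmetric monoidal colimit-preserving functors preserve nuclear objects. In a rigid category every object is nuclear. Indeed, a rigid category is dualizable, so each object is a filtered colimit of objects mapping to it by compact morphisms, and its compact morphisms are trace class \cite{efimov,locrig}.

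Let $\W\subset\Mot_\Q$ be the localizing subcategory generated by the motives of connective $\Q$-algebras. It contains the unit and is closed under tensor products. It is stable, so it contains all shifts of its objects. What distinguishes these objects is the following theorem.

\begin{thm}[{\cite{goodwillie,DGM}}]\label{thm:goodwillie}
Let $A\to A'$ be a map of connective $\Q$-algebras which is surjective on $\pi_0$ with nilpotent kernel. The Chern character induces an equivalence from the fiber of $K(A)\to K(A')$ to the fiber of $\HC^-(A)\to\HC^-(A')$.
\end{thm}

Goodwillie's original statement is rational. The form given here is the theorem of Dundas--Goodwillie--McCarthy, since $\TC$ and $\HC^-$ agree on connective $\Q$-algebras.

For $n\geq2$ put $A_n=\Q[s]/s^n$, and use the augmentation to write $\U(A_n)=\one\oplus I_n$. We regard $s$ as an element of $\HH_0(I_n)$.

\begin{cor}\label{cor:goodwillie}
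For $M\in\W$, the map $K(M\otimes I_n)\to\HC^-(M\otimes I_n)$ is an equivalence. Hence $K_0(M\otimes I_n)$ is a $\Q$-vector space, and for every $h\in\HH_{-1}(M)$ it contains an element with trace $B(h\otimes s)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:goodwillie} gives the equivalence for the generators of $\W$, and the source preserves colimits in $M$. We check that the target does too.

The algebra $A_n$ is positively graded, so $B$ is exact on $\HH_*(I_n)$ \cite[Theorem 9.9.1]{weibel}. In other words $\HH_*(I_n)$ is free over $H_*(S^1;\Q)$, and a basis gives an equivalence $\HH(I_n)\simeq\Q[S^1]\otimes V$ for some $V\in\Mod_\Q$. Therefore the circle action on $\HH(M)\otimes\HH(I_n)$ is induced, and the norm
\[
\Sigma\,\HH(M\otimes I_n)_{hS^1}\longrightarrow\HC^-(M\otimes I_n)
\]
is an equivalence for all $M$. Its source preserves colimits. The last assertion holds because $B(h\otimes s)$ lifts to $\HC^-_0(M\otimes I_n)$.
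\end{proof}

Let $\T\subset\Perf(\Q[s])$ be the subcategory of complexes supported at the origin. The localization sequence $\T\to\Perf(\Q[s])\to\Perf(\Q[s^{\pm1}])$ gives a boundary map
\[
\partial\colon\U(\Q[s^{\pm1}])\longrightarrow\Sigma\,\U(\T).
\]
By the Hochschild--Kostant--Rosenberg theorem, $\partial$ induces identifications
\begin{equation}\label{eq:local}
\HH_{-1}(\T)=\Q[s^{\pm1}]/\Q[s],\qquad \HH_0(\T)=\bigl(\Q[s^{\pm1}]/\Q[s]\bigr)\,ds.
\end{equation}
They are $\Q[s]$-linear, because the sequence is $\Perf(\Q[s])$-linear. Up to sign, they take $B$ to the de Rham differential.

Let $\D_n$ be the bounded derived category of finitely generated $A_n$-modules. Tensor product makes it a module over $\Perf(A_n)$, and restriction of scalars is a $\Perf(\Q[s])$-linear functor $i_n\colon\D_n\to\T$. The following fact is standard.

\begin{lm}\label{lm:colim}
The functors $i_n$ induce an equivalence $\colim_n\D_n\simeq\T$. Hence $\U(\T)\simeq\colim_n\U(\D_n)$.
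\end{lm}

\begin{proof}
Both sides are generated by the residue field, so it is enough to compare its self-extensions. Over $A_n$ it has the periodic free resolution with differentials $s,s^{n-1},s,\dots$. Multiplication by $s^{\lfloor j/2\rfloor}$ in degree $j$ maps the resolution over $A_{n+1}$ to the one over $A_n$. So the transition maps on $\mathrm{Ext}^j_{A_n}(\Q,\Q)$ vanish for $j\geq2$. For $j\leq1$ these groups already agree with $\mathrm{Ext}^j_{\Q[s]}(\Q,\Q)$.
\end{proof}

\section{The proof}

The main point is that a map from an object of $\W$ to a finite stage of this colimit sees only simple poles.

\begin{prop}\label{prop:key}
Let $M\in\W$, and let $g\colon M\to\U(\D_n)$ be any map in $\Mot_\Q$. The image of
\[
\HH_{-1}(M)\xrightarrow{\ g\ }\HH_{-1}(\D_n)\xrightarrow{\ i_n\ }\HH_{-1}(\T)=\Q[s^{\pm1}]/\Q[s]
\]
is contained in $\Q\cdot s^{-1}$.
\end{prop}

\begin{proof}
The action of $\Perf(A_n)$ on $\D_n$ gives a composite
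\[
\psi\colon M\otimes I_n\longrightarrow\U(\D_n)\otimes\U(A_n)\longrightarrow\U(\D_n).
\]
By Corollary~\ref{cor:goodwillie} the group $K_0(M\otimes I_n)$ is divisible, whereas $K_0(\D_n)=G_0(A_n)=\Z$. So $\psi$ is zero on $K_0$.

Let $h\in\HH_{-1}(M)$. By the same corollary, $B(h\otimes s)$ is the trace of an element of $K_0(M\otimes I_n)$, so it is killed by $\psi$. As $\HH(\psi)$ is $S^1$-equivariant, we get
\[
0=\psi\bigl(B(h\otimes s)\bigr)=B\bigl(s\cdot g(h)\bigr)\quad\text{in }\HH_0(\D_n).
\]
Write $i_ng(h)=\sum_{j\geq1}c_js^{-j}$. Applying $i_n$ to this equation and using \eqref{eq:local} gives
\[
\sum_{j\geq2}(1-j)\,c_j\,s^{-j}\,ds=0\quad\text{in }\bigl(\Q[s^{\pm1}]/\Q[s]\bigr)\,ds.
\]
Hence $c_j=0$ for all $j\geq2$.
\end{proof}

\begin{warn}
By Efimov's theorem every object of $\W$ is nuclear in $\Mot_\Q$. To be nuclear \emph{in $\W$} is a stronger condition, since the objects $X$ and $X'$ of Definition~\ref{defn:nuc} must both lie in $\W$.
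\end{warn}

We apply the proposition once to $X$ and once to $X'$. The first application rules out positive dimension.

\begin{cor}\label{cor:poles}
Let $N$ be nuclear in $\W$, and let $\varphi\colon N\to\U(\Q[s^{\pm1}])$ be any map. Every element in the image of $\HH_0(N)\to\Q[s^{\pm1}]$ has at most a simple pole at $s=0$.
\end{cor}

\begin{proof}
Since $\HH$ preserves colimits, a given class in $\HH_0(N)$ comes from $\HH_0(X)$ along a map $f\colon X\to N$ that is trace class in $\W$. Choose $X'$, $\ev$ and $\tau$ as in Definition~\ref{defn:nuc}. By Lemma~\ref{lm:colim} and compactness of the unit, the map
\[
(\id\otimes\partial\varphi)\circ\tau\colon\one\longrightarrow X'\otimes\Sigma\,\U(\T)
\]
lifts to a map $\tau_n\colon\one\to X'\otimes\Sigma\,\U(\D_n)$ for some $n$. Then $\partial\varphi f$ factors through
\[
(\ev\otimes\id)\circ(\id\otimes\tau_n)\colon X\longrightarrow\Sigma\,\U(\D_n).
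\]
Now apply Proposition~\ref{prop:key} with $M=\Sigma^{-1}X$.
\end{proof}

The second application rules out nilpotents.

\begin{cor}\label{cor:nil}
Let $A\to A'$ be as in Theorem~\ref{thm:goodwillie}, and suppose that $\U(A)$ is nuclear in $\W$. Then $B$ vanishes on the kernel of $\HH_*(A)\to\HH_*(A')$.
\end{cor}

\begin{proof}
Let $h\in\HH_j(A)$ lie in the kernel. Then $h\otimes s^{-2}$ lifts to the relative Hochschild homology of $A[s^{\pm1}]\to A'[s^{\pm1}]$, so $B(h\otimes s^{-2})$ lifts to the relative $\HC^-$. By Theorem~\ref{thm:goodwillie}, some element of $K_{j+1}(A[s^{\pm1}])$ has trace
\[
B(h\otimes s^{-2})=Bh\otimes s^{-2}\pm h\otimes d(s^{-2}).
\]
Let $y\in K_j(\U(A)\otimes\U(\T))$ be its image under $\id\otimes\partial$. The K\"unneth component of $\tr(y)$ in $\HH_{j+1}(A)\otimes\HH_{-1}(\T)$ is $\pm Bh\otimes s^{-2}$.

By nuclearity, Lemma~\ref{lm:colim} and compactness of the unit, we can write $y=(f\otimes i_n)\circ x$, where $f\colon X\to\U(A)$ is trace class in $\W$ and $x$ is a map $\Sigma^j\one\to X\otimes\U(\D_n)$. Choose $X'$, $\ev$ and $\tau$ for $f$, and let $g$ be the composite
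\[
\Sigma^jX'\xrightarrow{x\otimes\id}X\otimes\U(\D_n)\otimes X'\xrightarrow{\ \ev\ }\U(\D_n).
\]
Up to the order of the tensor factors, $(f\otimes\id)\circ x$ and $(g\otimes\id)\circ\Sigma^j\tau$ are the same map: each is obtained from $x\otimes\tau$ by pairing $X$ with $X'$. It follows that $\tr(y)$ lies in the tensor product of $\HH_*(A)$ with the image of $i_ng$ on $\HH_*$.

Since $\Sigma^jX'\in\W$, Proposition~\ref{prop:key} shows that $Bh\otimes s^{-2}$ belongs to $\HH_{j+1}(A)\otimes\Q\cdot s^{-1}$. This forces $Bh=0$.
\end{proof}

Together they give a complete answer for affine schemes of finite type over $\Q$.

\begin{cor}\label{cor:class}
Let $A$ be a finitely generated commutative $\Q$-algebra. The following are equivalent:
\begin{enumerate}
\item $A$ is a finite product of fields;
\item $\U(A)$ is dualizable in $\W$;
\item $\U(A)$ is nuclear in $\W$.
\end{enumerate}
\end{cor}

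\begin{proof}
If (1) holds then $A$ is finite \'etale over $\Q$, so $\U(A)$ is its own dual. The identity of a dualizable object is trace class, so (2) implies (3).

Assume (3), and suppose first that $\dim A\geq1$. Choose a prime $\mathfrak p$ with $\dim A/\mathfrak p=1$. By Noether normalization there is an element $a\in A$ whose image $t\in A/\mathfrak p$ makes $A/\mathfrak p$ a finite extension of the polynomial ring $\Q[t]$. Being torsion-free, $A/\mathfrak p$ is then free of some rank $r\geq1$ over $\Q[t]$. Consider the functors
\[
\Perf(A)\longrightarrow\Perf(A/\mathfrak p)\longrightarrow\Perf(\Q[t])\longrightarrow\Perf(\Q[s^{\pm1}]),
\]
given by base change, restriction of scalars, and base change along $t\mapsto s^{-1}$. On $\HH_0$ the middle functor induces the trace of the finite free extension. So the composite sends $a^2$ to $rs^{-2}$, which contradicts Corollary~\ref{cor:poles}.

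Thus $A$ is artinian. Applying Corollary~\ref{cor:nil} to $A\to A_{\mathrm{red}}$, we find that $db=Bb$ vanishes in $\Omega^1_{A/\Q}=\HH_1(A)$ for every nilpotent $b$. Let $\mathfrak m$ be the maximal ideal of a local factor of $A$, with residue field $k$. As $k$ is a number field, $d\colon\mathfrak m/\mathfrak m^2\to\Omega^1_{A/\Q}\otimes_Ak$ is an isomorphism. Hence $\mathfrak m=\mathfrak m^2$, and so $\mathfrak m=0$.
\end{proof}

It remains to transport this to prestable motives.

\begin{proof}[Proof of the Theorem]
Stabilization followed by base change to $\Q$ induces a symmetric monoidal colimit-preserving functor
\[
F\colon\Mpst\longrightarrow\Mot\longrightarrow\Mot_\Q,
\]
with $F(\Upst(R))=\U(R\otimes\Q)$ for every connective ring spectrum $R$. By \cite{LLS}, $\Mpst$ is generated as a localizing subcategory by the motives of small idempotent complete additive categories. Such a category is the filtered union of its subcategories generated by one object, and each of these is the category of finitely generated projective modules over a connective ring spectrum. Therefore $F$ takes values in $\W$.

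If $\Upst(A)$ is nuclear in $\Mpst$, then $\U(A\otimes\Q)$ is nuclear in $\W$, and Corollary~\ref{cor:class} applies. In particular $\Upst(\Z[t])$ is not nuclear, so $\Mpst$ is not rigid. The localizing subcategory of $\Mot$ generated by connective ring spectra also maps to $\W$ under base change, so the same argument covers it.

Finally, suppose that the right adjoint of $\Mpst\to\Mot$ preserves colimits. The right adjoint of $\Mot\to\Mot_\Q$ does, because $\Mot$ is rigid \cite{rigidity} and the unit of $\Mot_\Q$ is compact. Hence so does the right adjoint $G$ of $F$. The source of $\partial$ is $F(\Upst(\Q[s^{\pm1}]))$, so $\partial$ factors through the counit
\[
FG\bigl(\Sigma\,\U(\T)\bigr)\simeq\colim_nFG\bigl(\Sigma\,\U(\D_n)\bigr)\longrightarrow\colim_n\Sigma\,\U(\D_n)\simeq\Sigma\,\U(\T).
\]
Each $FG(\Sigma\,\U(\D_n))$ lies in $\W$. By Proposition~\ref{prop:key}, the image of $\partial$ on $\HH_0$ is then contained in $\Q\cdot s^{-1}$. This contradicts \eqref{eq:local}.
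\end{proof}

\begin{rmk}
The proof uses little about $\Mpst$. It shows that no rigid category has a symmetric monoidal colimit-preserving functor to $\W$ whose essential image contains $\U(\Q[t])$. For instance, the localizing subcategory of $\Mot_\Q$ generated by smooth varieties is not rigid, as it is contained in $\W$ by Zariski descent.
\end{rmk}

\end{document}
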